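\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{Infix exchanging and the ordering of patterns\\ avoided by involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\I}{\mathcal{I}}
\newcommand{\ieq}{\sim_{\mathcal{I}}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{maincor}{Corollary~\ref{cor:main}}
\newtheorem*{classthm}{Theorem~\ref{thm:class}}
\newtheorem*{genthm}{Theorem~\ref{thm:general}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem*{question}{Question}

\begin{document}
\maketitle

\begin{abstract}
Let $\I_n(\tau)$ count the involutions of length $n$ that avoid the pattern
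$\tau$. Exchanging a decreasing prefix of $\tau$ for an increasing one is known
to preserve $\I_n(\tau)$. We show that exchanges in the interior of a pattern
obey an inequality instead. For every $n$, every permutation $\gamma$, and every
involution $\rho$ of length $j$ that is a skew sum of increasing permutations,
\[
\I_n(\gamma\ominus j\ldots21\ominus\gamma^{-1})\le
\I_n(\gamma\ominus\rho\ominus\gamma^{-1}).
\]
We determine when the two sequences coincide. We also answer Jaggard's question
on asymptotic ordering for the comparison of $12\ldots k$ with any layered or
co-layered involution of the same length. Unless the two patterns are
equivalent, a co-layered one is never harder to avoid than $12\ldots k$, while a
layered one is harder to avoid at $n=k+3$ and easier for large $n$.

The inequality comes from a theorem on symmetric rook placements on skew shapes.
To prove it we represent involutions by functions with values in a Clifford
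algebra, where increasing and decreasing subsequences can both be straightened.
\end{abstract}

\section{Introduction}\label{sec:intro}

A permutation \emph{avoids} the pattern $\tau$ if none of its subsequences is
ordered like $\tau$. We write $\I_n(\tau)$ for the number of $\tau$-avoiding
involutions of $[n]=\{1,\ldots,n\}$, and $\tau\ieq\tau'$ if
$\I_n(\tau)=\I_n(\tau')$ for all $n$. The classes of $\ieq$ are called
\emph{cardinality classes}.

Let $\iota_j=12\ldots j$ and $\delta_j=j\ldots21$, both empty if $j=0$. The graph
of the \emph{sum} $\alpha\oplus\beta$ has $\alpha$ to the southwest of $\beta$,
and that of the \emph{skew sum} $\alpha\ominus\beta$ has $\alpha$ to the
northwest of $\beta$. A sum of decreasing permutations is \emph{layered}, and a
skew sum of increasing permutations is \emph{co-layered}. In both cases the
summands are the \emph{layers}. Every layered permutation is an involution. A
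co-layered one is an involution exactly when its layer sizes form a palindrome.

Jaggard~\cite{Jaggard} proved that $\iota_j\oplus\beta\ieq\delta_j\oplus\beta$
for $j\le3$, and conjectured this and several other equivalences in greater
length. His conjectures were settled in~\cite{BMS,DJMR} by exchanging blocks that
lie in corners of the pattern. He also asked whether distinct cardinality classes
can be ordered for large $n$. Numerical data are a poor guide here: for example,
$\I_n(1324)$ first falls behind $\I_n(1234)$ and then overtakes it at
$n=18$~\cite{BHPV}.

We obtain orderings that hold for every $n$ by exchanging blocks in the interior
of a pattern.

\begin{maincor}
Let $\gamma$ be a permutation, let $\rho$ be a co-layered involution of length
$j$, and let $k=2|\gamma|+j$. For every $n$,
\[
\I_n(\gamma\ominus\delta_j\ominus\gamma^{-1})\le
\I_n(\gamma\ominus\rho\ominus\gamma^{-1}).
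\]
Equality holds for all $n$ if $\rho=\delta_j$, or if $\gamma$ is empty and $\rho$
is $\iota_j$ or has the form $\iota_a\ominus\delta_b\ominus\iota_a$. In every
other case the inequality is strict for all $n\ge2k$.
\end{maincor}

\noindent The smallest strict case is $\I_n(4321)\le\I_n(4231)$. For general
permutations, reversal makes sums and skew sums interchangeable. For involutions
they behave quite differently.

\begin{classthm}
Let $\tau$ be a layered or co-layered involution of length $k$.
\begin{enumerate}
\item[(i)] If $\tau$ has the form $\delta_a\oplus\iota_b\oplus\delta_c$ or
$\iota_a\ominus\delta_b\ominus\iota_a$ with $a,b,c\ge0$, then $\tau\ieq\iota_k$.
\item[(ii)] Otherwise, if $\tau$ is co-layered, then $\I_n(\tau)\ge\I_n(\iota_k)$
for all $n$, with strict inequality for $n\ge2k$.
\item[(iii)] Otherwise, $\I_{k+3}(\tau)=\I_{k+3}(\iota_k)-d$, where $d\ge1$ is
the number of layers of size at least $2$ other than the first and last layers,
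and $\I_n(\tau)/\I_n(\iota_k)$ tends to infinity exponentially fast.
\end{enumerate}
\end{classthm}

\noindent Part (i) is known~\cite{BMS,DJMR}, and the exponential growth in (iii)
is deduced from a theorem of B\'ona~\cite{Bona26}. Part (ii) and the formula in
(iii) appear to be new.

Corollary~\ref{cor:main} is a case of a theorem about shapes, for which we need
some terminology. Box $(x,y)$ of an $n\times n$ array lies in column $x$ and row
$y$, counted from the bottom left. Its \emph{transpose} is $(y,x)$.

\begin{defn}
A \emph{skew shape} of size $n$ is a set $S\subseteq[n]^2$ that contains the
rectangle $[x,x']\times[y',y]$ whenever it contains $(x,y)$ and $(x',y')$ with
$x\le x'$ and $y'\le y$. It is \emph{self-conjugate} if it equals its transpose.

A \emph{placement} on $S$ is a set of boxes of $S$, called \emph{dots}, no two of
which share a row or column. It is \emph{full} if it has $n$ dots and
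\emph{symmetric} if it equals its transpose. An \emph{occurrence} of $\tau$ is a
set of dots ordered like $\tau$. The placement \emph{contains $\tau$ on $S$} if
the bounding rectangle of some occurrence lies in $S$.

We write $S(\tau)$ for the number of full placements that avoid $\tau$ on $S$,
and $S_\sym(\tau)$ for the number of these that are symmetric.
\end{defn}

\begin{ex}
If $S=[n]^2$, then $S_\sym(\tau)=\I_n(\tau)$. The \emph{dent} $D_j$ is $[j+1]^2$
with the corners $(1,j+1)$ and $(j+1,1)$ removed. The full placements on $D_2$
are $123$, $132$ and $213$. Only the first avoids $21$, and only the first
contains $12$ on $D_2$.
\end{ex}

\begin{genthm}
Let $S$ be a self-conjugate skew shape, $\gamma$ a permutation, and $\rho$ a
co-layered involution of length $j$. Then
\[
S_\sym(\gamma\ominus\delta_j\ominus\gamma^{-1})\le
S_\sym(\gamma\ominus\rho\ominus\gamma^{-1}).
\]
\end{genthm}

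The heart of the matter is the inequality $S_\sym(\delta_j)\le S_\sym(\iota_j)$.
No proof of it can preserve the number of fixed points, as the square with $j=2$
already shows. Nor is it a formal consequence of the corresponding inequality
without symmetry, since it fails for the mirror images of our shapes
(Section~\ref{sec:class}). We attach to each involution a function in which
$2$-cycles contribute inner products and fixed points contribute factors of a
Clifford algebra. The Clifford relation trades two fixed points for a $2$-cycle.
This allows us to show that the $\delta_j$-avoiders on $S$ are linearly
independent and lie in the span of the $\iota_j$-avoiders on $S$.

Section~\ref{sec:back} collects preliminaries and earlier work, and
Section~\ref{sec:gen} reduces infix exchanging to counting placements on skew
shapes. Section~\ref{sec:pair} exchanges a pair of infixes placed symmetrically
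about the diagonal, and Section~\ref{sec:central} exchanges the central infix.
Section~\ref{sec:class} gives the comparison with $\iota_k$ and some open
questions.

\section{Background}\label{sec:back}

\subsection{General preliminaries}

We identify a permutation $\sigma$ with its graph $\{(i,\sigma(i))\}$, so that
transposition is inversion. We write $\sigma<\theta$ for the lexicographic order:
at the first position $i$ where they differ, $\sigma(i)<\theta(i)$. Under the RSK
correspondence~\cite[Chapter~7]{EC2}, the involutions avoiding $\iota_{r+1}$
correspond to standard Young tableaux with at most $r$ columns, and those
avoiding $\delta_{r+1}$ to tableaux with at most $r$ rows. Hence
\begin{equation}\label{eq:rsk}
\I_n(\iota_{r+1})=\I_n(\delta_{r+1})\le r^n .
\end{equation}

A set of boxes is \emph{SE-closed} if it contains every box weakly southeast of
one of its members, and \emph{NW-closed} is defined likewise. The skew shapes are
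exactly the sets $A\cap B$ with $A$ SE-closed and $B$ NW-closed. A rectangle lies
in $A\cap B$ if and only if its northwest corner is in $A$ and its southeast
corner is in $B$. Restricting a skew shape to $m$ rows and $m$ columns gives a
skew shape of size $m$. A \emph{Ferrers shape} is a set of boxes that is closed
towards one of the four corners of the array.

Two consequences of the definition will be used often. First, a placement on a
skew shape $S$ contains $\delta_j$ on $S$ as soon as it has an occurrence of
$\delta_j$. Second, if $S$ is self-conjugate, then
\begin{equation}\label{eq:square}
(x,y)\in S\ \text{ and }\ x\le y\quad\Longrightarrow\quad[x,y]^2\subseteq S .
\end{equation}

Let $V=\mathbb{R}^r$, with orthonormal basis $e_1,\ldots,e_r$. Its
\emph{Clifford algebra} is the associative algebra, of dimension $2^r$, generated
by $V$ subject to
\begin{equation}\label{eq:cliff}
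uv+vu=2\ip{u}{v}\qquad(u,v\in V).
\end{equation}
The $e_i$ anticommute and square to $1$, so no product of them is zero. We also
use the fact that an alternating multilinear function of more than $r$ vectors of
$V$ vanishes.

\subsection{Pattern avoidance background}

Prefix exchanging for general permutations was developed by Babson and
West~\cite{BW} and extended as follows.

\begin{theorem}[Backelin, West and Xin \cite{BWX}]\label{thm:bwx}
On any Ferrers shape, equally many full placements avoid $\iota_j$ and
$\delta_j$. For all $\beta$ and $n$, equally many permutations of length $n$
avoid $\iota_j\oplus\beta$ and $\delta_j\oplus\beta$.
\end{theorem}

\noindent The symmetric version, proved for $j\le3$ in~\cite{Jaggard}, also holds
in general.

\begin{theorem}[Bousquet-M\'elou and Steingr\'{\i}msson \cite{BMS}]\label{thm:bms}
On any self-conjugate Ferrers shape that is closed towards the southwest, equally
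many symmetric full placements avoid $\iota_j$ and $\delta_j$. For all $\beta$ we
have $\iota_j\oplus\beta\ieq\delta_j\oplus\beta$.
\end{theorem}

\noindent A half turn gives the corresponding statements for the northeast corner
and for suffixes. Dukes, Jel\'{\i}nek, Mansour and Reifegerste~\cite{DJMR}
exchanged blocks in the other two corners. They proved in particular that
$\iota_a\ominus\delta_b\ominus\iota_a\ieq\delta_{2a+b}$, and they classified the
patterns of length at most $7$. Enumerations for patterns of length $4$ are given
in~\cite{BHPV,BGP}.

Less is known about inequalities. For general permutations, Stankova and
West~\cite{SW} conjectured that patterns can be ordered asymptotically, and
Stankova~\cite{Stankova} ordered the patterns of length $3$ on all Ferrers
shapes. Burstein conjectured an inequality between
$\alpha\oplus\iota_j\oplus\beta$ and $\alpha\oplus\delta_j\oplus\beta$
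(see~\cite{EV}), and Jel\'{\i}nek and Karpilovskij~\cite{JK} studied the
underlying problem on skew shapes. Write $L(\tau)$ for the Stanley--Wilf limit,
the exponential growth rate of the number of permutations avoiding $\tau$.

\begin{theorem}[B\'ona \cite{Bona26}]\label{thm:bona}
If $\tau$ is a layered pattern of length $k$ whose first and last layers have
size $1$, and some layer has size greater than $1$, then $L(\tau)>(k-1)^2$.
\end{theorem}

Our method goes back to Baik and Rains~\cite{BR}. They found bases for invariants
of the classical groups indexed by permutations and involutions without long
monotone subsequences, and proved spanning by straightening. For involutions they
treat increasing subsequences with orthogonal groups and decreasing ones with
symplectic groups, whereas we need a single space that accommodates both.
Khoroshkin~\cite{Khoroshkin} recently derived Theorem~\ref{thm:bwx} by comparing
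two Gr\"obner degenerations of one determinantal variety, which is close in
spirit to our comparison of two straightening procedures.

\section{Some General Machinery}\label{sec:gen}

The following theorem expresses the avoidance of a pattern through the avoidance
of an infix. Its proof adapts the arguments of~\cite{BW,Jaggard,DJMR}.

\begin{theorem}\label{thm:machine}
Let $S$ be a self-conjugate skew shape of size $n$, and let $j\ge2$.
\begin{enumerate}
\item[(a)] For each permutation $\gamma$ there is a finite multiset $\mathcal{C}$
of self-conjugate skew shapes such that, for every nonempty pattern $\rho$,
\[
S_\sym(\gamma\ominus\rho\ominus\gamma^{-1})=\sum_{C\in\mathcal{C}}C_\sym(\rho).
\]
If $S=[n]^2$, $\gamma$ is nonempty and $n\ge4|\gamma|+j+1$, then
$D_j\in\mathcal{C}$.
\item[(b)] For each permutation $\alpha$ and each $c\ge0$ there is a finite
multiset $\mathcal{C}$ of skew shapes such that, for every nonempty pattern
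$\rho$,
\[
S_\sym(\alpha\ominus\rho\ominus\delta_c\ominus\rho^{-1}\ominus\alpha^{-1})
=\sum_{C\in\mathcal{C}}C(\rho).
\]
Suppose that $S=[n]^2$. If $\alpha$ is empty, then $\mathcal{C}$ consists of
Ferrers shapes. If $\alpha$ is nonempty and
$n\ge4|\alpha|+4\lceil c/2\rceil+2j+2$, then $D_j\in\mathcal{C}$.
\end{enumerate}
\end{theorem}

\noindent The shapes in these sums come from the following construction.

\begin{defn}\label{def:core}
Let $A$ be SE-closed, let $B$ be NW-closed, and let $P$ be a placement on
$A\cap B$. Fix permutations $\alpha$ and $\beta$.

An \emph{$\alpha$-witness} for a box is an occurrence of $\alpha$ in $P$ that
lies strictly northwest of the box and whose bounding rectangle has its northwest
corner in $A$. Let $A_P$ be the set of boxes with an $\alpha$-witness, or let
$A_P=A$ if $\alpha$ is empty. Define \emph{$\beta$-witnesses} and $B_P$ in the
same way, using $\beta$, $B$ and the southeast.

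Then $A_P\subseteq A$ is SE-closed and $B_P\subseteq B$ is NW-closed. The dots in
$W_P=A_P\cap B_P$ are \emph{inner}, and the others are \emph{outer}. The
\emph{core} of $P$ is the restriction of $W_P$ to the rows and columns that
contain inner dots. It is a skew shape, on which the inner dots form a full
placement.
\end{defn}

\begin{ex}\label{ex:core}
Let $A=B=[7]^2$ and $\alpha=\beta=1$. The inner dots of $5274163$ are its three
fixed points, and its core is $D_2$. Refilling the core gives the involutions
$5472163$ and $5276143$. Of these three involutions, the first avoids $4321$ and
the other two avoid $4231$.
\end{ex}

\begin{lemma}\label{lem:core}
In the setting of Definition~\ref{def:core}:
\begin{enumerate}
\item[(a)] If $\alpha$ is nonempty, each box of $A_P$ has an $\alpha$-witness
with no dot in $A_P$. The same holds for $\beta$ and $B_P$.
\item[(b)] If a placement $P'$ consists of the outer dots of $P$ and some boxes
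of $W_P$, then $A_{P'}=A_P$ and $B_{P'}=B_P$. In particular, $W_P$ is determined
by the outer dots.
\item[(c)] For nonempty $\rho$, the placement $P$ contains
$\alpha\ominus\rho\ominus\beta$ on $A\cap B$ if and only if its inner dots
contain $\rho$ on its core.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), choose a witness whose last dot is as far left as possible. If one of
its dots were in $A_P$, a witness for that dot would be a better choice.

For (b) we may assume that $\alpha$ is nonempty and treat only $A_P$. The
witnesses given by (a) consist of outer dots, so $A_P\subseteq A_{P'}$.
Conversely, take a witness in $P'$ for some box. Either it consists of outer dots
of $P$, or it has a dot in the SE-closed set $A_P$. In both cases the box lies in
$A_P$.

For (c), an occurrence of $\rho$ extends to an occurrence of
$\alpha\ominus\rho\ominus\beta$ bounded in $A\cap B$ exactly when the northwest
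corner of its bounding rectangle is in $A_P$ and the southeast corner is in
$B_P$. This says that the rectangle lies in $W_P$.
\end{proof}

For part (b) of the theorem we pass to the upper half of a symmetric placement,
as in~\cite{DJMR}. Let $H_c$ be the NW-closed set $\{(x,y):x<y\}$ if $c$ is even,
and $\{(x,y):x\le y\}$ if $c$ is odd.

\begin{lemma}\label{lem:fold}
Let $P$ be a symmetric placement on a self-conjugate skew shape $S$, and let
$\pi$ be a nonempty permutation. Then $P$ contains
$\pi\ominus\delta_c\ominus\pi^{-1}$ on $S$ if and only if $P\cap H_c$ contains
$\pi\ominus\delta_{\lceil c/2\rceil}$ on $S\cap H_c$.
\end{lemma}

\begin{proof}
Suppose that $P\cap H_c$ contains the shorter pattern. Adjoin to an occurrence
the transposes of its dots, omitting the transpose of the last dot if $c$ is odd.
The result is an occurrence of the longer pattern. The northwest corner of its
bounding rectangle has not moved, and the southeast corner is the transpose of
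that box, so the rectangle lies in $S$.

Conversely, take an occurrence of the longer pattern bounded in $S$. This pattern
is an involution, so the transposed dots form another such occurrence. If $c$ is
odd, we may therefore assume that the middle dot lies in $H_c$, and we keep the
dots up to and including it.

If $c$ is even, split the occurrence into halves. Let $(x_1,y_1)$ be the
southeast corner of the bounding rectangle of the first half, and $(x_2,y_2)$ the
northwest corner of that of the second. If $x_1<y_1$, keep the first half.
Otherwise $y_2<y_1\le x_1<x_2$, and we keep the transpose of the second half.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:machine}]
Let $A$ be the set of boxes weakly southeast of some box of $S$, and let $A^T$ be
its transpose. Then $S=A\cap A^T$.

(a) Apply Definition~\ref{def:core} with $B=A^T$ and
$(\alpha,\beta)=(\gamma,\gamma^{-1})$ to a symmetric full placement $P$ on $S$.
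Here $B_P$ is the transpose of $A_P$. Hence the inner dots are symmetric and the
core is self-conjugate.

Group the placements $P$ according to their outer dots. By
Lemma~\ref{lem:core}(b), the members of a group have a common core $C$ and
correspond bijectively to the symmetric full placements on $C$. By
Lemma~\ref{lem:core}(c), exactly $C_\sym(\rho)$ of them avoid
$\gamma\ominus\rho\ominus\gamma^{-1}$ on $S$. Summing over the groups gives the
formula.

To produce a dent, let $\alpha$ be nonempty and let $\beta$ be arbitrary. Start
with the points $(1,1),\ldots,(j+1,j+1)$ in the plane. Add very small copies
\[
\begin{array}{lll}
\text{of }\alpha & \text{at }(\frac12,\,j+\frac12) &
\text{and }(\frac32,\,j+\frac32),\\[3pt]
\text{of }\beta & \text{at }(j+\frac12,\,\frac12) &
\text{and }(j+\frac32,\,\frac32).
\end{array}
\]
Let $\omega(\alpha,\beta)$ be the resulting permutation, of length
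$N=2|\alpha|+2|\beta|+j+1$.

A dot in a copy of $\alpha$ has fewer than $|\alpha|$ dots to its northwest, so
it is outer. Each box of the original array $[j+1]^2$ lies southeast of one of
the two copies of $\alpha$, except for $(1,j+1)$, which has no dot to its
northwest. If $\beta$ is nonempty, the analogous statements hold for $\beta$ and
the box $(j+1,1)$, so the core is $D_j$.

The permutation $\omega(\gamma,\gamma^{-1})$ is an involution of length
$4|\gamma|+j+1$. Appending fixed points adds only outer dots and does not change
the core. This completes (a).

(b) We have $S\cap H_c=A\cap H_c$. For a symmetric full placement $P$ on $S$,
apply Definition~\ref{def:core} to $P^+=P\cap H_c$, with $B=H_c$ and
$\beta=\delta_{\lceil c/2\rceil}$. The region $W_{P^+}$ lies strictly above the
diagonal. This is clear for even $c$, and for odd $c$ it holds because $\beta$ is
nonempty.

The sets $X$ and $Y$ of columns and rows of the inner dots are therefore
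disjoint. So if we refill the core in any way, and make the transposed change
below the diagonal, we obtain another symmetric full placement on $S$. Group the
placements by $X$, $Y$ and the outer dots of $P^+$. By Lemmas~\ref{lem:core}
and~\ref{lem:fold}, a group with core $C$ contributes $C(\rho)$. This gives the
formula.

Now let $S=[n]^2$. If $\alpha$ is empty, then $W_{P^+}=B_{P^+}$ is NW-closed, so
every core is a Ferrers shape. If $\alpha$ is nonempty, place
$\omega(\alpha,\beta)$ on the columns $1,\ldots,N-1,N+1$ and the rows
$N,N+2,\ldots,2N$. All boxes of this subarray lie strictly above the diagonal
except its southeast corner, which lies below the diagonal and carries no dot.
Adding the transposed dots gives an involution of length $2N$.

If $\beta$ is nonempty, the bounding rectangles of both its copies miss that
corner, so the core is $D_j$ as before. If $\beta$ is empty, that corner is the
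box $(j+1,1)$ of the original array, and again the core is $D_j$. Finally,
append fixed points to reach any length $n\ge2N$.
\end{proof}

\section{Exchanging a pair of infixes}\label{sec:pair}

To use Theorem~\ref{thm:machine}(b) we need an inequality for placements without
symmetry. It was conjectured in~\cite{JK}, and it follows quickly from the
straightening method of~\cite{BR}. We need it only as a tool, and we include the
proof because it is the model for the next section.

\begin{prop}\label{prop:plain}
For every skew shape $C$ and every $j\ge1$, we have $C(\delta_j)\le C(\iota_j)$.
\end{prop}

\begin{proof}
The case $j=1$ is trivial, so let $j=r+1\ge2$. Let $C$ have size $n$. For a
permutation $\sigma$ of $[n]$, consider the function
$g_\sigma=\prod_i\ip{u_i}{v_{\sigma(i)}}$ of $2n$ vectors in $V=\mathbb{R}^r$.

Suppose that $\sigma$ avoids $\delta_{r+1}$. Give position $i$ the colour
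$c(i)\le r$, the length of the longest decreasing subsequence ending there, and
set $u_i=v_{\sigma(i)}=e_{c(i)}$. At this point $g_\sigma=1$, while $g_\theta=0$
unless $\theta$ maps each colour class onto the same set as $\sigma$ does. Since
$\sigma$ increases on each class, any such $\theta$ satisfies $\theta\ge\sigma$.
A linear dependence among the functions of $\delta_{r+1}$-avoiders would
therefore fail at the point attached to its largest member. So these functions
are independent.

Now suppose that a full placement $\sigma$ contains $\iota_{r+1}$ on $C$, in the
boxes $(x_0,y_0),\ldots,(x_r,y_r)$. The matrix $(\ip{u_{x_s}}{v_{y_t}})_{s,t}$
has rank at most $r$. Expand its determinant and multiply by the remaining
factors of $g_\sigma$. This writes $g_\sigma$ as a combination of functions
$g_\theta$ with $\theta>\sigma$. Each $\theta$ lies on $C$, because it differs
from $\sigma$ only inside the bounding rectangle.

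By induction, the functions of the $C(\iota_j)$ full placements avoiding
$\iota_j$ on $C$ span those of all full placements on $C$. The latter include
$C(\delta_j)$ independent functions.
\end{proof}

Strict inequalities will come from the dent.

\begin{lemma}\label{lem:dent}
Let $j\ge2$. The full placements that contain $\delta_j$ on $D_j$ are
$1\oplus\delta_j$ and $\delta_j\oplus1$. The only one that contains $\iota_j$ on
$D_j$ is $\iota_{j+1}$. Hence $D_j(\iota_j)=D_j(\delta_j)+1$ and
$(D_j)_\sym(\iota_j)=(D_j)_\sym(\delta_j)+1$.
\end{lemma}

\begin{proof}
An occurrence of $\delta_j$ omits one dot. This dot lies in the first column or
the top row, since otherwise the occurrence would begin at $(1,j+1)$. Likewise it
lies in the last column or the bottom row. It is therefore $(1,1)$ or
$(j+1,j+1)$.

The only rectangles in $D_j$ with at least $j$ rows and $j$ columns are $[1,j]^2$
and $[2,j+1]^2$. An occurrence of $\iota_j$ in either of them forces the
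identity. All three placements are symmetric.
\end{proof}

\begin{theorem}\label{thm:pair}
For every self-conjugate skew shape $S$, permutation $\alpha$, and integers
$j\ge1$ and $c\ge0$,
\[
S_\sym(\alpha\ominus\delta_{2j+c}\ominus\alpha^{-1})\le
S_\sym(\alpha\ominus\iota_j\ominus\delta_c\ominus\iota_j\ominus\alpha^{-1}).
\]
Suppose that $S=[n]^2$, and let $k=2|\alpha|+2j+c$. Equality holds if $\alpha$ is
empty. The inequality is strict if $\alpha$ is nonempty, $j\ge2$ and $n\ge2k$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:machine}(b) with $\rho=\delta_j$ and with $\rho=\iota_j$,
and compare the sums term by term using Proposition~\ref{prop:plain}. The
statement on equality, which is due to~\cite{DJMR}, follows from
Theorem~\ref{thm:bwx}. Strictness follows from Lemma~\ref{lem:dent}, since
$4|\alpha|+4\lceil c/2\rceil+2j+2\le2k$ when $j\ge2$.
\end{proof}

\section{Exchanging the central infix}\label{sec:central}

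A central infix may occur in a rectangle that crosses the diagonal, so its
avoidance cannot be reduced to the upper half of a placement. We work with whole
involutions instead. Fix $r\ge1$ and $V=\mathbb{R}^r$.

\begin{defn}
For an involution $\sigma$ of $[n]$ with fixed points $p_1<\cdots<p_s$, let
\[
f_\sigma(v_1,\ldots,v_n)=\Bigl(\prod_{i<\sigma(i)}\ip{v_i}{v_{\sigma(i)}}\Bigr)
\,v_{p_1}v_{p_2}\cdots v_{p_s}.
\]
This is a multilinear function from $V^n$ to the Clifford algebra of $V$.
\end{defn}

\begin{ex}
For $r=1$ we have $f_{12}=f_{21}$. For $r=2$, antisymmetrizing $v_1v_2v_3$ gives
the relation $f_{123}-f_{132}-f_{213}+f_{321}=0$. Each of these relations can be
solved for either monotone permutation.
\end{ex}

We state the two main lemmas now and prove them at the end of the section.

\begin{lemma}\label{lem:indep}
The functions $f_\sigma$, for $\sigma$ an involution of $[n]$ avoiding
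$\delta_{r+1}$, are linearly independent.
\end{lemma}

\begin{lemma}\label{lem:span}
Let $\sigma$ be a symmetric full placement on a self-conjugate skew shape $S$,
and suppose that $\sigma$ contains $\iota_{r+1}$ on $S$. Then $f_\sigma$ is a
linear combination of functions $f_\theta$, where each $\theta$ is a symmetric
full placement on $S$ that either has fewer fixed points than $\sigma$, or has
equally many and satisfies $\theta>\sigma$.
\end{lemma}

\begin{theorem}\label{thm:central}
For every self-conjugate skew shape $S$, permutation $\gamma$, and $j\ge1$,
\[
S_\sym(\gamma\ominus\delta_j\ominus\gamma^{-1})\le
S_\sym(\gamma\ominus\iota_j\ominus\gamma^{-1}).
\]
The inequality is strict if $S=[n]^2$, $\gamma$ is nonempty, $j\ge2$ and
$n\ge4|\gamma|+j+1$.
\end{theorem}

\begin{proof}
We may assume that $j=r+1\ge2$. Let $C$ be a self-conjugate skew shape, and let
$E$ be the span of the $f_\sigma$ over all symmetric full placements $\sigma$ on
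$C$. Repeated use of Lemma~\ref{lem:span} must terminate, so $E$ is spanned by
the functions of those $\sigma$ that avoid $\iota_j$ on $C$. A placement that
avoids $\delta_j$ on $C$ avoids it as a permutation. Lemma~\ref{lem:indep} now
gives
\[
C_\sym(\delta_j)\le\dim E\le C_\sym(\iota_j).
\]
The theorem follows from Theorem~\ref{thm:machine}(a) and Lemma~\ref{lem:dent}.
\end{proof}

\begin{theorem}\label{thm:general}
Let $S$ be a self-conjugate skew shape, $\gamma$ a permutation, and $\rho$ a
co-layered involution of length $j$. Then
\[
S_\sym(\gamma\ominus\delta_j\ominus\gamma^{-1})\le
S_\sym(\gamma\ominus\rho\ominus\gamma^{-1}).
\]
\end{theorem}

\begin{proof}
Write $\rho=\iota_{c_1}\ominus\cdots\ominus\iota_{c_m}$, where $c_s=c_{m+1-s}$.
We turn $\delta_j=\delta_{c_1}\ominus\cdots\ominus\delta_{c_m}$ into $\rho$,
working from the outside inwards.

For $s=1,\ldots,\lfloor m/2\rfloor$, make blocks $s$ and $m+1-s$ increasing.
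Everything between them is still decreasing, so Theorem~\ref{thm:pair} applies
with $\alpha=\gamma\ominus\iota_{c_1}\ominus\cdots\ominus\iota_{c_{s-1}}$. If $m$
is odd, finish by applying Theorem~\ref{thm:central} to the middle block. No step
decreases the number of avoiders.
\end{proof}

\begin{cor}\label{cor:main}
Let $\gamma$ be a permutation, let $\rho$ be a co-layered involution of length
$j$, and let $k=2|\gamma|+j$. For every $n$,
\[
\I_n(\gamma\ominus\delta_j\ominus\gamma^{-1})\le
\I_n(\gamma\ominus\rho\ominus\gamma^{-1}).
\]
Equality holds for all $n$ if $\rho=\delta_j$, or if $\gamma$ is empty and $\rho$
is $\iota_j$ or has the form $\iota_a\ominus\delta_b\ominus\iota_a$. In every
other case the inequality is strict for all $n\ge2k$.
\end{cor}

\begin{proof}
Take $S=[n]^2$ above. The listed equalities follow from~\eqref{eq:rsk} and
Theorem~\ref{thm:pair}. In every other case, some step of the preceding proof
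changes a block of size at least $2$ that is preceded by a nonempty part of the
pattern. By Theorems~\ref{thm:pair} and~\ref{thm:central}, that step is strict
for $n\ge2k$.
\end{proof}

\subsection*{Proving Lemmas~\ref{lem:indep} and~\ref{lem:span}}

We begin with two computations in the Clifford algebra. The second is a form of
Wick's formula.

\begin{lemma}\label{lem:sort}
Let $\sigma$ be an involution. In the formula for $f_\sigma$, rearrange the
Clifford factors by a permutation of sign $\varepsilon$. The result is
$\varepsilon f_\sigma$ plus a linear combination of functions $f_\theta$. Each
$\theta$ is obtained from $\sigma$ by joining one or more disjoint pairs of fixed
points into $2$-cycles, and each such pair is out of order in the rearranged
product.
\end{lemma}

\begin{proof}
Apply $v_pv_q=-v_qv_p+2\ip{v_p}{v_q}$ to two adjacent factors with $p>q$. In both
resulting terms, the pairs that are out of order form a proper subset of those
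that were out of order before. The lemma follows by induction.
\end{proof}

\begin{lemma}\label{lem:wick}
For $w_1,\ldots,w_m\in V$, let
\[
\Lambda(w_1,\ldots,w_m)=\frac1{m!}\sum_\omega\sgn(\omega)\,
w_{\omega(1)}\cdots w_{\omega(m)},
\]
summed over all permutations $\omega$ of $[m]$. Then
$\Lambda=\sum_\theta\pm f_\theta$, where each involution $\theta$ of $[m]$
appears exactly once.
\end{lemma}

\begin{proof}
We have
\begin{multline*}
\Lambda(w_1,\ldots,w_m)=w_1\Lambda(w_2,\ldots,w_m)\\
-\sum_{i=2}^m(-1)^i\ip{w_1}{w_i}\,
\Lambda(w_2,\ldots,\widehat{w_i},\ldots,w_m).
\end{multline*}
Indeed, both sides are multilinear, and alternating in $w_2,\ldots,w_m$. So we
may take all the vectors from the basis, with $w_2,\ldots,w_m$ distinct. If $w_1$
differs from the others, both sides equal $w_1\cdots w_m$. If $w_1=w_i$, both
sides vanish by~\eqref{eq:cliff}.

The lemma follows by induction on $m$. The first term supplies the involutions
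that fix $1$, and the $i$th term of the sum supplies those with $\theta(1)=i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:indep}]
Let $E$ be the span of the $f_\sigma$ over all involutions of $[n]$. We show that
the functions of the $\iota_{r+1}$-avoiders are independent, and that those of
the $\delta_{r+1}$-avoiders span $E$. By~\eqref{eq:rsk} the two families have the
same size, so both are bases of $E$.

\medskip\noindent\emph{Independence.}
Let $\sigma$ avoid $\iota_{r+1}$. Give $i$ the colour $c(i)\le r$, the length of
the longest increasing subsequence ending at position $i$. Transposition
preserves increasing sequences of dots, so $c(\sigma(i))=c(i)$. Thus $\sigma$
maps each colour class onto itself, reversing its order.

Set $v_i=e_{c(i)}$. At this point $f_\sigma$ is a product of basis vectors, so it
is nonzero. If $f_\theta\ne0$ there, then $\theta$ preserves each colour class,
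and hence $\theta\le\sigma$. A linear dependence among the functions of
$\iota_{r+1}$-avoiders would fail at the point attached to its smallest member.

\medskip\noindent\emph{Spanning.}
Let $\sigma$ contain $\delta_{r+1}$. It suffices to write $f_\sigma$ as a
combination of functions of lexicographically smaller involutions.

After transposing if necessary, we have an occurrence with at least as many dots
above the diagonal as below it. Take its dots on or above the diagonal, together
with their transposes. This gives indices $p_1<\cdots<p_m$ with $m\ge r+1$ and
$\sigma(p_i)=p_{m+1-i}$ for all $i$.

Put $z=p_{\lceil m/2\rceil}$. Let $G$ be the product of the inner products
belonging to the other $2$-cycles of $\sigma$. Call the fixed points of $\sigma$
outside $\{p_1,\ldots,p_m\}$ \emph{spare}. Let $Y$ and $Z$ be the products of the
$v_q$, in increasing order of $q$, over the spare points $q<z$ and $q>z$
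respectively. Since $m>r$, Lemma~\ref{lem:wick} gives
\begin{equation}\label{eq:dec}
0=G\,Y\Lambda(v_{p_1},\ldots,v_{p_m})Z
=\sum_\theta\pm\,G\,Yf_\theta(v_{p_1},\ldots,v_{p_m})Z ,
\end{equation}
summed over the involutions $\theta$ of $[m]$. The term with $\theta=\delta_m$ is
$\pm f_\sigma$.

Consider any other term, and let $t$ be the least index with
$\theta(t)\ne m+1-t$. Then $t<m+1-t$, and $\theta$ agrees with $\delta_m$ outside
$[t,m+1-t]$. A pair of Clifford factors that is out of order consists of some
$p_i$ with $\theta(i)=i$ and a spare point strictly between $p_i$ and $z$. Both
indices lie in $[p_t,p_{m+1-t}]$.

Expand the term by Lemma~\ref{lem:sort}. Every involution that appears agrees
with $\sigma$ at all positions before $p_t$. It sends $p_t$ either to
$p_{\theta(t)}$ or to a spare point smaller than $z$. Both values are less than
$p_{m+1-t}=\sigma(p_t)$, so the involution is smaller than $\sigma$. Solving
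\eqref{eq:dec} for $f_\sigma$ finishes the proof.
\end{proof}

For Lemma~\ref{lem:span} we must choose an occurrence for which straightening
both terminates and stays in the shape. Baik and Rains~\cite{BR} ensure
termination by reflecting a whole increasing subsequence to one side of the
diagonal. Doing so may take its bounding rectangle out of $S$, so we reflect only
an initial part.

\begin{proof}[Proof of Lemma~\ref{lem:span}]
Let $(x_0,y_0),\ldots,(x_r,y_r)$ be an increasing sequence of dots whose bounding
rectangle $Q$ lies in $S$. Transposing if necessary, assume that $x_0\le y_0$.
Let $s$ be the last index with $x_s\le y_s$. For each $t<s$ with $x_t>y_t$,
replace the $t$th dot by its transpose.

Both $\min(x_t,y_t)$ and $\max(x_t,y_t)$ increase with $t$, and the dots with
index $0$ or index at least $s$ have not moved. So the sequence is still
increasing and has the same bounding rectangle. We may thus assume that
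\begin{equation}\label{eq:normal}
x_t\le y_t\ \text{ for }t\le s,\qquad x_t>y_t\ \text{ for }t>s .
\end{equation}
The sets $\{x_t,y_t\}$ are distinct cycles of $\sigma$, because the two dots of a
$2$-cycle form a decreasing pair. Let $\Phi=\{t:x_t=y_t\}$, a subset of
$\{0,\ldots,s\}$.

For a permutation $\omega$ of $\{0,\ldots,r\}$, let $F_\omega$ be obtained from
$f_\sigma$ by substituting $v_{y_{\omega(t)}}$ for $v_{y_t}$, simultaneously for
all $t$. An alternating multilinear function of $r+1$ vectors vanishes, so
\begin{equation}\label{eq:inc}
\sum_\omega\sgn(\omega)F_\omega=0 .
\end{equation}
Let $\sigma_\omega$ be the involution that has the $2$-cycles
$\{x_t,y_{\omega(t)}\}$ for $t\notin\Phi$, fixes $y_{\omega(t)}$ for $t\in\Phi$,
and agrees with $\sigma$ elsewhere. It has as many fixed points as $\sigma$. By
Lemma~\ref{lem:sort}, $F_\omega$ is $\pm f_{\sigma_\omega}$ plus a combination of
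functions of involutions with fewer fixed points.

\medskip\noindent\emph{All these involutions lie on $S$.}
Each box $(x_t,y_{\omega(t)})$ lies in $Q$, so it and its transpose lie in $S$.
Since $(x_0,y_r)\in S$ and $x_0\le y_0\le y_r$, property~\eqref{eq:square} gives
$[y_0,y_r]^2\subseteq S$. The new fixed points lie in $[y_0,y_r]$. So do both
members of any pair of Clifford factors that is out of order in $F_\omega$,
because the substitution changes only indices in that interval and keeps them
there. Hence the $2$-cycles created by Lemma~\ref{lem:sort} also lie on $S$.

\medskip\noindent\emph{The coefficient of $f_\sigma$ is nonzero.}
If $\omega$ fixes every $t\notin\Phi$, then $\sigma_\omega=\sigma$, and the sign
given by Lemma~\ref{lem:sort} is $\sgn(\omega)$. These $\omega$ contribute
$|\Phi|!\,f_\sigma$ to~\eqref{eq:inc}. To finish the proof, it is enough to show
that $\sigma_\omega>\sigma$ for every other $\omega$.

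\medskip\noindent\emph{The other leading terms are larger.}
Call $t$ \emph{intact} if $\{x_t,y_t\}$ is a cycle of $\sigma_\omega$. For
$t\notin\Phi$ this means that $\omega(t)=t$, and for $t\in\Phi$ it means that
$t\in\omega(\Phi)$. Let $t$ be the least index that is not intact, and let
$p=\min(x_t,y_t)$. Then $\sigma_\omega$ and $\sigma$ agree at all positions
before $p$. We check that $\sigma_\omega(p)>\sigma(p)$ in three cases.
\begin{description}
\item[I. $x_t<y_t$.] Here $p=x_t$ and $\sigma_\omega(p)=y_{\omega(t)}$. We have
$\omega(t)\ne t$. Also $\omega(t)<t$ is impossible, since each $y_u$ with $u<t$
belongs to an unchanged cycle. So $\sigma_\omega(p)>y_t=\sigma(p)$.

\item[II. $x_t=y_t$.] Here $p$ is not fixed by $\sigma_\omega$, so
$\sigma_\omega(p)=x_u$ for the index $u\notin\Phi$ with $\omega(u)=t$. This index
differs from $t$ and is not intact, so $u>t$. Hence
$\sigma_\omega(p)>x_t=\sigma(p)$.

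\item[III. $x_t>y_t$.] Here $p=y_t$, and $t>s$ by~\eqref{eq:normal}. Every
element of $\Phi$ is less than $t$ and so is intact. It follows that
$\omega(\Phi)=\Phi$, so $p$ is not fixed by $\sigma_\omega$. As in case II,
$\sigma_\omega(p)=x_u$ for some $u>t$, and $x_u>x_t=\sigma(p)$.
\end{description}
Solving~\eqref{eq:inc} for $f_\sigma$ now gives the required combination.
\end{proof}

\section{Classifying avoided patterns}\label{sec:class}

We can now compare the identity with every layered or co-layered involution.

\begin{theorem}\label{thm:class}
Let $\tau$ be a layered or co-layered involution of length $k$.
\begin{enumerate}
\item[(i)] If $\tau$ has the form $\delta_a\oplus\iota_b\oplus\delta_c$ or
$\iota_a\ominus\delta_b\ominus\iota_a$ with $a,b,c\ge0$, then $\tau\ieq\iota_k$.
\item[(ii)] Otherwise, if $\tau$ is co-layered, then $\I_n(\tau)\ge\I_n(\iota_k)$
for all $n$, with strict inequality for $n\ge2k$.
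\item[(iii)] Otherwise, $\I_{k+3}(\tau)=\I_{k+3}(\iota_k)-d$, where $d\ge1$ is
the number of layers of size at least $2$ other than the first and last layers,
and $\I_n(\tau)/\I_n(\iota_k)$ tends to infinity exponentially fast.
\end{enumerate}
\end{theorem}

Part (iii) rests on the failure of Theorem~\ref{thm:central} for mirror images of
skew shapes. Let $D_j'$ be $[j+1]^2$ with $(1,1)$ and $(j+1,j+1)$ removed, where
$j\ge2$. Reflect Lemma~\ref{lem:dent} in a vertical line. The only full placement
that contains $\delta_j$ on $D_j'$ is $\delta_{j+1}$, which is symmetric. The two
that contain $\iota_j$ are $\iota_j\ominus1$ and $1\ominus\iota_j$, and neither
is symmetric. Thus
\begin{equation}\label{eq:mirror}
(D_j')_\sym(\delta_j)-(D_j')_\sym(\iota_j)=-1 ,
\end{equation}
although without symmetry the difference would be $+1$.

\begin{lemma}\label{lem:layered}
Let $\alpha$ and $\beta$ be nonempty layered permutations, let $j\ge2$, and let
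$k=|\alpha|+j+|\beta|$. Then
\[
\I_{k+3}(\alpha\oplus\delta_j\oplus\beta)=
\I_{k+3}(\alpha\oplus\iota_j\oplus\beta)-1 .
\]
\end{lemma}

\begin{proof}
Use Definition~\ref{def:core} and Lemma~\ref{lem:core} on the full square,
reflected in a vertical line. For an involution $P$ of length $k+3$, the set
$A_P$ now consists of the boxes strictly northeast of an occurrence of $\alpha$,
and $B_P$ of those strictly southwest of an occurrence of $\beta$. Both sets are
self-conjugate, since $\alpha$ and $\beta$ are involutions.

Group the involutions by their outer dots, as in the proof of
Theorem~\ref{thm:machine}(a). A group with core $C$ contributes
$C_\sym(\delta_j)-C_\sym(\iota_j)$ to the difference between the two counts. Let
$z_1<\cdots<z_m$ be the columns of the inner dots.

If $C$ contains $(1,1)$ or $(m,m)$, then it is a Ferrers shape, and its
contribution is zero by Theorem~\ref{thm:bms}. The contribution is also zero if
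$C$ contains no $j\times j$ square. Suppose that neither of these applies. Then
$m\ge j+1$. The box $(z_1,z_1)$ lies in $B_P$, being below an inner dot, so it
does not lie in $A_P$.

Let $U$ be the set of dots outside $A_P$. By Lemma~\ref{lem:core}(a), the inner
dot in column $z_1$ has an $\alpha$-witness in $U$. This witness is not
symmetric, or else it would be a witness for $(z_1,z_1)$. Since $U$ is symmetric,
$|U|\ge|\alpha|+1$.

In the same way, a $\beta$-witness for the inner dot in column $z_m$ and its
transpose give at least $|\beta|+1$ outer dots, and these lie in $A_P$. As there
are only $k+3$ dots, both bounds are equalities and $m=j+1$. The core is
self-conjugate, contains a $j\times j$ square, and misses $(1,1)$ and $(m,m)$. So
it is $D_j'$, and by~\eqref{eq:mirror} the group contributes $-1$.

It remains to show that exactly one group has this core. The box $(z_1,z_2)$ has
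a witness $O\subset U$, which omits a single dot $(u,y)$ of $U$. The columns of
$O$ precede $z_1$, and the rows of $U$ are the same as its columns. Since $O$ is
not a witness for $(z_1,z_1)$, we must have $u>z_1$ and $y\ne u$. Then
$(y,u)\in O$, so $u<z_2$. The analogous statements hold at the other end of $P$.

Thus $U$ occupies the indices $1,\ldots,|\alpha|$ and $|\alpha|+2$. Its pattern
is an involution with last entry $y\le|\alpha|$, and deleting this entry leaves
$\alpha$. The maximum of that involution, and hence of $\alpha$, is at position
$y$. So the last layer of $\alpha$ begins at $y$, and the pattern of $U$ is
$\alpha$ with its last layer lengthened by one. Similarly, the other outer dots
form $\beta$ with its first layer lengthened by one, in prescribed positions. The
outer dots are therefore uniquely determined.

Conversely, place these outer dots and fill the remaining indices with
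$\delta_{j+1}$. Each dot of the lengthened $\alpha$ has fewer than $|\alpha|$
dots to its southwest, and so does $(z_1,z_1)$. Every other box $(z_a,z_b)$ has
an $\alpha$-witness. The same holds at the other end, so the core is $D_j'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Parts (i) and (ii) follow from Theorem~\ref{thm:bms}, equation~\eqref{eq:rsk},
and Corollary~\ref{cor:main} with $\gamma$ empty.

In case (iii), let the first and last layers of $\tau$ have sizes $a$ and $c$.
Start from $\delta_a\oplus\iota_{k-a-c}\oplus\delta_c$, which is equivalent to
$\iota_k$, and create the $d$ nontrivial interior layers of $\tau$ one at a time.
By Lemma~\ref{lem:layered}, each step lowers $\I_{k+3}$ by one.

By Theorem~\ref{thm:bwx} and symmetry, making the first and last layers of $\tau$
increasing does not change $L(\tau)$. Theorem~\ref{thm:bona} then gives
$L(\tau)>(k-1)^2$. The pattern $\tau$ is an involution and is not a skew sum of
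two nonempty permutations. As in~\cite{BHPV}, it follows that whenever $\sigma$
avoids $\tau$, so do the involutions $\sigma\ominus\sigma^{-1}$ and
$\sigma\ominus1\ominus\sigma^{-1}$. Hence
$\liminf\I_n(\tau)^{1/n}\ge\sqrt{L(\tau)}>k-1$, while
$\I_n(\iota_k)\le(k-1)^n$ by~\eqref{eq:rsk}.
\end{proof}

These results agree with the tables in~\cite{Jaggard}. In length $4$,
\[
\I_7(1324)=126,\qquad\I_7(1234)=127,\qquad\I_7(4231)=128,
\]
and the last difference comes from the group in Example~\ref{ex:core}. In length
$5$,
\[
\I_8(14325)=\I_8(12435)=587,\qquad\I_8(12345)=588,\qquad\I_8(52341)=589 .
\]
For $k=6$, case (i) consists of exactly the eighteen patterns that Jaggard lists
as candidates for the cardinality class of $123456$.

The same tables show that the hypotheses of Corollary~\ref{cor:main} cannot
simply be dropped. The two outer parts need to be mutually inverse, since
\[
\I_6(12\ominus\delta_2\ominus1)=75>74=\I_6(12\ominus\iota_2\ominus1).
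\]
Also, $\rho$ cannot be an arbitrary involution, since
$\I_7(35142)=195<196=\I_7(54321)$.

We have not settled Jaggard's ordering question for arbitrary pairs of patterns,
and Theorem~\ref{thm:class} describes the cardinality class of $\iota_k$ only
among layered and co-layered patterns.

\begin{question}
Is every pattern in the cardinality class of $\iota_k$ one of those in
Theorem~\ref{thm:class}(i)?
\end{question}

\noindent Short involutions may not suffice to decide this, as
$\I_n(52431)=\I_n(12345)$ for $n\le10$ but not for $n=11$~\cite{Jaggard}.
Finally, our proof of Theorem~\ref{thm:central} compares dimensions and exhibits
no map between the two sets of involutions.

\begin{question}
Is there an explicit injection from the symmetric full placements that avoid
$\delta_j$ on a self-conjugate skew shape to those that avoid $\iota_j$ on it?
\end{question}

\begin{thebibliography}{99}

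\bibitem{BW} E.~Babson and J.~West, The permutations $123p_4\ldots p_m$ and
$321p_4\ldots p_m$ are Wilf-equivalent, \emph{Graphs Combin.} \textbf{16} (2000),
373--380.

\bibitem{BWX} J.~Backelin, J.~West and G.~Xin, Wilf-equivalence for singleton
classes, \emph{Adv. in Appl. Math.} \textbf{38} (2007), 133--148.

\bibitem{BR} J.~Baik and E.~M. Rains, Algebraic aspects of increasing
subsequences, \emph{Duke Math. J.} \textbf{109} (2001), 1--65.

\bibitem{BGP} C.~Bean, A.~J. Guttmann and J.~Pantone, Enumerating
pattern-avoiding involutions using Combinatorial Exploration, arXiv:2609.04352
(2026).

\bibitem{Bona26} M.~B\'ona, Strict inequalities for Stanley--Wilf limits,
arXiv:2611.38547 (2026).

\bibitem{BHPV} M.~B\'ona, C.~Homberger, J.~Pantone and V.~Vatter,
Pattern-avoiding involutions: exact and asymptotic enumeration,
\emph{Australas. J. Combin.} \textbf{64} (2016), 88--119.

\bibitem{BMS} M.~Bousquet-M\'elou and E.~Steingr\'{\i}msson, Decreasing
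subsequences in permutations and Wilf equivalence for involutions,
\emph{J. Algebraic Combin.} \textbf{22} (2005), 383--409.

\bibitem{DJMR} W.~M.~B. Dukes, V.~Jel\'{\i}nek, T.~Mansour and A.~Reifegerste,
New equivalences for pattern avoiding involutions, \emph{Proc. Amer. Math. Soc.}
\textbf{137} (2009), 457--465.

\bibitem{EV} M.~Elder and V.~Vatter, Problems and conjectures presented at the
Third International Conference on Permutation Patterns, arXiv:math/0505504
(2005).

\bibitem{Jaggard} A.~D. Jaggard, Prefix exchanging and pattern avoidance by
involutions, \emph{Electron. J. Combin.} \textbf{9}(2) (2003), R16;
arXiv:math/0306002.

\bibitem{JK} V.~Jel\'{\i}nek and M.~Karpilovskij, Fillings of skew shapes
avoiding diagonal patterns, \emph{Discrete Math. Theor. Comput. Sci.}
\textbf{22}(2) (2021), \#8.

\bibitem{Khoroshkin} A.~Khoroshkin, Commutative bishuffle algebras and pattern
avoidance, arXiv:2611.29782 (2026).

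\bibitem{Stankova} Z.~Stankova, Shape-Wilf-ordering on permutations of length 3,
\emph{Electron. J. Combin.} \textbf{14} (2007), R56.

\bibitem{SW} Z.~Stankova and J.~West, A new class of Wilf-equivalent
permutations, \emph{J. Algebraic Combin.} \textbf{15} (2002), 271--290.

\bibitem{EC2} R.~P. Stanley, \emph{Enumerative Combinatorics, Vol.~2}, Cambridge
University Press, 1999.

\end{thebibliography}

\end{document}
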